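\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\begin{document}
\title{Source-Channel Capacity of Relay-Broadcast Networks without Channel Degradedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A discrete memoryless source is to be sent losslessly over a relay-broadcast network whose terminals have correlated side information. G\"und\"uz, Erkip, Goldsmith and Poor gave a decode-and-forward rate for this problem. They proved it optimal for physically degraded networks with side information degraded in the same order, and for broadcast networks in which only one destination transmits. We give a larger single-letter rate. It equals the source-channel capacity of every connected finite-field linear network, with or without cycles, when the side information is degraded and is held by the destinations. For any connected network and arbitrary side information at the destinations, we show that the source-channel capacity is determined by the multicast capacity of the network with one broadcast channel added. For degraded side information, noiseless links can replace this channel. Finally, we prove a converse: for a binary source, the cut-set bound is achievable on all connected linear networks if and only if the side information is degraded and each dedicated relay knows either everything or nothing about the source.
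\end{abstract}

\section{Introduction}

A terminal in a sensor network learns about a source both from the channel and from its own measurements. G\"und\"uz, Erkip, Goldsmith and Poor \cite{GEGP} studied how many source samples per channel use can be delivered losslessly in this setting. They combined decode-and-forward (DF) relaying \cite{CEG,KGG,XK} with Tuncel's joint decoder \cite{Tuncel}. Their main theorem states that if terminals $T_1,\ldots,T_L$ decode in this order, then $r$ samples per channel use are achievable whenever
\begin{equation}\label{eq:df}
rH(S_0|S_j)<I(X_0^{j-1};Y_j|X_j^L),\qquad j=1,\ldots,L.
\end{equation}
Here $S_0$ is the source, and $S_j$, $X_j$ and $Y_j$ are the side information, input and output of $T_j$. They proved optimality in two cases. In the first, the network is physically degraded and the side information is degraded in the same order. In the second, all receivers are destinations and at most one of them transmits.

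Outside these cases, a terminal may have to help before it can decode. Noisy network coding \cite{NNC} allows this. Yassaee and Aref \cite{YA} used the same form of compression to multicast correlated sources, and their result is optimal on finite-field linear networks, extending \cite{Ho,ADT}. It requires all the observations to be reconstructed, which is wasteful when they are noisy. For wired networks, Bakshi and Effros \cite{BE} proved that the cut-set bound is tight when only the sinks have side information. Kwak et al.\ \cite{Kwak} proved separation theorems for a single relay. For messages without side information, decoding and compression have been combined in \cite{WX,HK,BP,LC}. The closest of these schemes to ours is that of Behboodi and Piantanida \cite{BP}. Their decoding relays also compress, but decode at a rate below that of noisy network coding in general.

We obtain three kinds of results.
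\begin{itemize}
\item Theorem~\ref{t:inner} is a single-letter condition that contains (\ref{eq:df}) and noisy network coding, and can exceed both by an arbitrarily large factor. It gives the source-channel capacity of linear networks of any topology, with any number of transmitting destinations, when these have degraded side information (Theorem~\ref{t:linear}).
\item Theorem~\ref{t:reduce} needs no degradedness assumption. When the side information is held by the destinations, it expresses the source-channel capacity exactly in terms of a channel capacity.
\item Theorems~\ref{t:ring} and~\ref{t:iff} show what is lost when the side information is not degraded. They include a complete description of the binary sources for which the cut-set bound is achievable on all connected linear networks.
\end{itemize}
We do not obtain a single-letter capacity for all networks, a problem that contains the general relay channel.

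Section~\ref{s:setup} gives the model and Section~\ref{s:line} an introductory example. Section~\ref{s:main} states the coding theorems, and Section~\ref{s:nondeg} treats non-degraded side information. The longer proofs follow the conclusion, in the Appendices.

Logarithms are binary. We write $[i:j]=\{i,\ldots,j\}$ and $X_B=(X_k:k\in B)$, and we abbreviate $H=H(S_0)$. Typicality, and the covering, packing and joint typicality lemmas, are as in \cite{EGK}.

\section{Problem Setup}\label{s:setup}

Terminals $T_0,\ldots,T_N$ share a discrete memoryless channel $p(y_1,\ldots,y_N|x_0,\ldots,x_N)$. A nonempty set $\mathcal D\subseteq[1:N]$ indexes the destinations, and the other receivers are dedicated relays. Terminal $T_k$ observes $S_k^m$, where the samples $(S_0,\ldots,S_N)$ are i.i.d.\ over finite alphabets and $H>0$. We call $T_k$, $k\ge1$, \emph{uninformed} if $S_k$ is constant, and \emph{informed} otherwise. The network is \emph{connected} if its ordinary multicast capacity from $T_0$ to $\mathcal D$ is positive.

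\begin{defn}
An $(m,n)$ code consists of maps $X_0^n=f_0(S_0^m)$ and $X_{k,t}=f_{k,t}(Y_k^{t-1},S_k^m)$, and of an estimate of $S_0^m$ from $(Y_k^n,S_k^m)$ for each $k\in\mathcal D$. A rate $r$ is \emph{achievable} if there are codes with $m,n\to\infty$ and $m/n\ge r$ for which all the estimates are correct with probability tending to one. The \emph{source-channel capacity} $r^*$ is the supremum of these rates.
\end{defn}

A \emph{cut} is a set $B\subseteq[1:N]$ that contains a destination. We write $B^c=[0:N]\setminus B$. Fano's inequality and the usual expansion of $I(S_0^m;Y_B^n|S_B^m)$ give the cut-set bound: if $r$ is achievable, then for some input distribution
\begin{equation}\label{eq:cut}
rH(S_0|S_B)\le I(X_{B^c};Y_B|X_B)\quad\text{for every cut }B.
\end{equation}

\begin{defn}
The side information is \emph{degraded} if $H(S_0|S_B)=\min_{k\in B}H(S_0|S_k)$ for every nonempty $B\subseteq[1:N]$.
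\end{defn}

Equivalently, the terminals can be numbered so that $S_0\to S_k\to(S_{k+1},\ldots,S_N)$ for every $k$. This is weaker than the Markov chain assumed in \cite{GEGP}, and the order need not be related to the channel.

\begin{defn}
A network is \emph{linear} if its inputs and outputs are vectors over a finite field $\mathbb F$ and $Y_k=\sum_iG_{ki}X_i$. It has an edge $i\to k$ when $G_{ki}\ne0$. The capacity of a cut is $c(B)=\operatorname{rank}(G_B)\log|\mathbb F|$, where $G_B=(G_{ki})_{k\in B,\,i\in B^c}$.
\end{defn}

Wired networks with integer link capacities are linear over $\mathbb F_2$.

\section{A Line Network: Decoding and Compression}\label{s:line}

Consider the wired line $T_0\to T_a\to T_b\to T_d$, with destination $T_d$ and links of $\mu$, $\mu$ and $\mu2^\mu$ bits. Only $T_b$ is informed. Its observation $S_b$ is a list of $2^\mu$ independent uniform strings of $\mu2^\mu$ bits, and $S_0$ is a uniformly chosen entry of the list. Thus $H=\mu2^\mu$ and $0<H(S_0|S_b)\le\mu$.

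Under (\ref{eq:df}), nothing reaches $T_b$ unless $T_a$ decodes. Hence DF gives $r\le2^{-\mu}$.

Suppose instead that neither relay decodes, and that $T_b$ sends a compressed version $\hat S_b$ of its list. This requires $rI(S_b;\hat S_b)\le\mu2^\mu$ and $rH(S_0|\hat S_b)\le\mu$. The entries of the list are independent, so $I(S_0;\hat S_b)\le2^{-\mu}I(S_b;\hat S_b)$. It follows that $rH\le2\mu$, that is, $r\le2^{1-\mu}$.

The capacity is $r^*=1$. The last link gives the upper bound. To approach it, $T_a$ passes on a Slepian--Wolf bin index, and $T_b$ decodes the source and sends it to $T_d$.

In this example each relay has one role. In a network with cycles, a terminal may need both: it carries undecoded data to a better informed terminal, receives help in return, and then serves the terminals that know less. The next theorem lets every terminal do both at once.

\section{Main Results}\label{s:main}

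Number the terminals in any way such that $\mathcal D\subseteq[1:L]$. Terminals $T_1,\ldots,T_L$ will decode, in this order. Let $V_1,\ldots,V_{L+1}$ be finite random variables, each a function of the preceding one, and put $V_k=V_{L+1}$ for $k>L$. Choose a distribution
\[
p(v_1)p(x_0|v_1)\Big[\prod_{k=1}^Np(x_k|v_k)\Big]p(y_1,\ldots,y_N|x_0,\ldots,x_N)\prod_{k=1}^Np(\hat y_k|x_k,y_k,v_k),
\]
and independent test channels $p(\hat s_k|s_k)$. We take $Y_0$, $\hat Y_0$ and $\hat S_0$ to be constant.

\begin{thm}\label{t:inner}
For any network and any side information, the rate $r$ is achievable if, for every $j\in[1:L]$ and every $B\subseteq[1:N]$ with smallest element $j$,
\begin{multline}\label{eq:inner}
r\big[H(S_0|\hat S_B,S_j)+I(S_{B^c};\hat S_{B^c}|S_0,\hat S_B,S_j)\big]\\
<I(X_{B^c};\hat Y_B,Y_j|X_B,V_j)-I(Y_{B^c};\hat Y_{B^c}|X_{[0:N]},V_1,\hat Y_B,Y_j).
\end{multline}
\end{thm}

The proof is in Appendix~\ref{a:inner}. Each decoder obtains the noisy network coding rate, and is constrained only by the cuts that place all earlier decoders on the side of the source.

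To recover (\ref{eq:df}), take $V_k=(X_k,\ldots,X_L)$ for $k\le L$, and let $V_{L+1}$ and all $\hat Y_k,\hat S_k$ be constant. The relays outside the decoding order then have independent inputs, so the right side of (\ref{eq:inner}) is at least $I(X_0^{j-1};Y_j|X_j^L)$. Thus Theorem~\ref{t:inner} contains \cite[Theorems 1 and 3]{GEGP}. With $L=|\mathcal D|$ and all $V_k$ equal, it contains noisy network coding. On the line of Section~\ref{s:line}, the choice $L=1$ forces the two compression constraints stated there, while the decoding order $T_b,T_d$ gives every $r<1$.

We next give a class on which the theorem is optimal. Let $F_k$ be the common part of $S_0$ and $S_k$, that is, the finest random variable that is a function of each. Call the side information \emph{compatible} with a linear network if the destinations can be numbered $1,\ldots,|\mathcal D|$ so that
\begin{equation}\label{eq:compat}
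H(S_0|S_B)=H(S_0|S_j,F_B),\qquad j=\min B,
\end{equation}
for every cut $B$ in which each member has a directed path to $j$ inside $B$.

\begin{thm}\label{t:linear}
For a connected linear network with compatible side information,
\begin{equation}\label{eq:cap}
r^*=\min_{\text{cuts }B}\frac{c(B)}{H(S_0|S_B)}.
\end{equation}
In particular, (\ref{eq:cap}) holds if the dedicated relays are uninformed and either
\begin{enumerate}
\item the side information is degraded and the topology is arbitrary, or
\item the network is acyclic and the side information is arbitrary.
\end{enumerate}
\end{thm}

A ratio with zero denominator is read as $+\infty$.

\begin{IEEEproof}
The converse is (\ref{eq:cut}). For achievability, take $L=|\mathcal D|$, constant $V_k$, independent uniform inputs, $\hat Y_k=Y_k$ and $\hat S_k=F_k$. Then (\ref{eq:inner}) reads $rH(S_0|S_j,F_B)<c(B)$.

Let $B'$ consist of the members of $B$ that have a path to $j$ inside $B$. No edge goes from $B\setminus B'$ to $B'$, so $c(B')\le c(B)$. Also $c(B')>0$, since the network is connected. For $r$ below the right side of (\ref{eq:cap}),
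\[
rH(S_0|S_j,F_B)\le rH(S_0|S_j,F_{B'})=rH(S_0|S_{B'})<c(B')\le c(B).
\]
In case 1, number the destinations by increasing $H(S_0|S_k)$. In case 2, number them in topological order, so that $j$ is the only destination in any cut to which (\ref{eq:compat}) applies.
\end{IEEEproof}

Compatibility is preserved if each terminal, including each relay, is also given an arbitrary function of $S_0$. When all the side information is of this form, (\ref{eq:cap}) agrees with \cite{YA}.

The same choice gives an approximation for Gaussian networks with independent unit noises and power $P$ at each terminal, after the usual discretization \cite[Sec.~3.4]{EGK}. Put $c(B)=\frac12\log\det(I+\frac P2G_BG_B^{\mathsf T})$. With Gaussian inputs and unit quantization noise, the right side of (\ref{eq:inner}) is at least $c(B)-N/2$. For an input covariance $\Sigma$, the right side of (\ref{eq:cut}) is at most $c(B)+\frac12\log\det(I+2\Sigma/P)\le c(B)+\frac N2\log3$. For compatible side information, the necessary and sufficient conditions therefore differ by less than $1.3N$ bits on each cut.

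For general networks, we compare the problem with two channel coding problems. In each, $T_0$ multicasts a uniform message to $\mathcal D$ in $n$ channel uses, and there is no side information.
\begin{itemize}
\item \emph{An added broadcast channel.} Before transmission, $T_0$ makes $m$ uses of the channel $W=p(s_1,\ldots,s_N|s_0)$, where $m/n\to r$. All its codewords for $W$ must have a common type, which tends to $p(s_0)$. Let $C_W(r)$ be the resulting capacity per use of the network.
\item \emph{Added noiseless links.} Let $\lambda=(\lambda_{t,k})$ be a nonnegative array with $t\in[1:\tau]$. Before transmission, $T_0$ chooses $\tau$ binary strings as functions of the message, and $T_k$ is given the first $\lfloor n\lambda_{t,k}\rfloor$ bits of string $t$. Let $C(\lambda)$ be the resulting capacity.
\end{itemize}
A \emph{layering} of the source is a tuple $U=(U_1,\ldots,U_\tau)$ of finite random variables with $U_\tau=S_0$ and $U\to S_0\to S_{[1:N]}$. Put $\lambda^U_{t,k}=I(U_t;S_k|U^{t-1})$.

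\begin{thm}\label{t:reduce}
Consider any connected network in which every informed terminal is a destination.
\begin{enumerate}
\item For arbitrary side information, $r^*=\sup\{r:C_W(r)\ge rH\}$.
\item For every layering $U$, $r^*\ge\sup\{r:C(r\lambda^U)\ge rH\}$.
\item For degraded side information, equality holds in part 2 with the single layer $U_1=S_0$, for which $\lambda^U_{1,k}=I(S_0;S_k)$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{a:reduce}. Part 1 extends Tuncel's view of side information as a parallel channel \cite{Tuncel} to arbitrary relay operations. Although nature chooses the input of $W$ in the source problem, the terminals can do as well as if $T_0$ chose it. Part 3 shows that degraded side information affects $r^*$ only through $H$ and the numbers $H(S_0|S_k)$, whatever the channel.

An informed relay can always be declared a destination to obtain a lower bound. The equalities can fail if it is not required to decode, as the one-helper network in Appendix~\ref{a:iff} shows.

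\section{Non-degraded Side Information}\label{s:nondeg}

Define
\[
\Phi_U(B)=\sum_{t=1}^\tau\max_{k\in B}I(U_t;S_k|U^{t-1}).
\]
By the chain rule, $\Phi_U(B)\le I(S_0;S_B)$, with equality if $B$ has at most one informed member. A linear network with added noiseless links is deterministic. The multicast theorem for such networks \cite{ADT,NNC}, with independent uniform inputs, gives $C(\lambda)\ge\min_B[c(B)+\sum_t\max_{k\in B}\lambda_{t,k}]$. Under the hypotheses of Theorem~\ref{t:reduce}, every linear network therefore satisfies
\begin{equation}\label{eq:layer}
r^*\ge\sup_U\ \min_{\text{cuts }B}\frac{c(B)}{H-\Phi_U(B)}.
\end{equation}
Different terminals may be best informed about different layers. This is the idea of multi-round partial decoding in \cite{DFK,XWK}. We now show that (\ref{eq:layer}) can be exact where the cut-set bound is not.

Let $T_1$ and $T_2$ be destinations with arbitrary side information, and let $T_3$ and $T_4$ be uninformed destinations. Join them in a wired ring $T_1\to T_3\to T_2\to T_4\to T_1$ with links of $c$ bits, and add a link $T_0\to T_1$ of $c_0$ bits, where $c,c_0\ge1$. Clearly $r^*\le c/H$. Put $\Phi=\sup_U\Phi_U(\{1,2\})$.

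\begin{thm}\label{t:ring}
The ring has $r^*=c/H$ if and only if $c_0/c\ge1-\Phi/H$. If $S_0$ is binary with $\Pr\{S_0=1\}=\alpha$, then
\begin{equation}\label{eq:green}
\Phi=\int_0^1\big(\min\{\alpha,q\}-\alpha q\big)\max\{J_1(q),J_2(q)\}\,dq,
\end{equation}
where, summing over the possible values of $S_k$,
\[
J_k(q)=(\log e)\sum_{s_k}\frac{\big(p(s_k|1)-p(s_k|0)\big)^2}{q\,p(s_k|1)+(1-q)\,p(s_k|0)}.
\]
\end{thm}

The proof is in Appendix~\ref{a:ring}. For example, let $S_0$ be a fair bit. Let $S_1$ be an alarm that sounds with probability $\theta$ when $S_0=1$ and never when $S_0=0$, and let $S_2$ be the same with the two values exchanged. Then $J_1(q)=J_2(1-q)=\theta\log e/[q(1-q\theta)]$, and (\ref{eq:green}) gives $\Phi=-\log(1-\theta/2)$. The exact threshold for $c_0/c$ is thus $\log(2-\theta)$. At $\theta=1/2$ this is about $0.585$. The cut-set bound gives $0.5$, and (\ref{eq:df}) needs about $0.689$.

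Now fix the source, the side information, and the role of each informed terminal as relay or destination. Say that the cut-set bound is \emph{universally tight} if (\ref{eq:cap}) holds for every connected linear network formed from these terminals and any number of uninformed relays and destinations.

\begin{thm}\label{t:iff}
\begin{enumerate}
\item Let $S_0$ be binary. The cut-set bound is universally tight if and only if the side information is degraded and $I(S_0;S_k)\in\{0,H\}$ for every dedicated relay $T_k$.
\item Let the alphabets be arbitrary, and fix $W$ with $p(s_k|s_0)>0$ for all $k\ge1$, $s_k$ and $s_0$. The cut-set bound is universally tight for every source distribution if and only if, for every source distribution, the side information is degraded and $I(S_0;S_k)=0$ for every dedicated relay $T_k$.
\item Let the joint distribution be arbitrary, with two destinations $T_1,T_2$ as the only informed terminals. The cut-set bound is universally tight if and only if $\Phi=I(S_0;S_1,S_2)$.
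\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{a:iff}. For binary sources, it shows that whenever the cut-set bound is universally tight, Theorem~\ref{t:inner} attains it.

\section{Conclusion}

Letting each terminal both compress and decode improves the rate of \cite{GEGP}, and gives the source-channel capacity of connected linear networks with degraded side information at the destinations. On any connected network, side information at the destinations is equivalent to an added broadcast channel. For binary sources, degradedness is also necessary for the cut-set bound to be universally tight. We have not characterized universal tightness for a fixed nonbinary source with three or more informed terminals. The capacity of the ring below its threshold also remains open.

\appendices

\section{Proof of Theorem~\ref{t:inner}: Noisy network coding inside a DF code}\label{a:inner}

We use noisy network coding in the following form.

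\begin{lem}[\cite{NNC}; {\cite[Theorem 18.3]{EGK}}]\label{l:nnc}
Consider a discrete memoryless network with inputs $Z_0,\ldots,Z_N$ and outputs $\bar Y_1,\ldots,\bar Y_N$. Fix a product input distribution and test channels $p(\tilde y_k|z_k,\bar y_k)$. For $j\in B\subseteq[1:N]$, let
\[
R_j(B)=I(Z_{B^c};\tilde Y_B,\bar Y_j|Z_B)-I(\bar Y_{B^c};\tilde Y_{B^c}|Z_{[0:N]},\tilde Y_B,\bar Y_j).
\]
For every $\epsilon>0$, there are a length $\ell$ and a random choice $\Theta$ of encoding maps for nodes $1,\ldots,N$ with the following property. If the input sequence $Z_0^\ell$ is i.i.d.\ and independent of $\Theta$, then
\[
I(Z_0^\ell;\bar Y_j^\ell|\Theta)\ge\ell\Big(\min_{B\ni j}R_j(B)-\epsilon\Big)\quad\text{for all }j.
\]
\end{lem}

\begin{IEEEproof}
In the cited construction, the maps of nodes $1,\ldots,N$ come from an ensemble that depends neither on the message rate nor on which node decodes. The source codebook $\mathcal C$ is i.i.d.\ and independent of these maps. For suitable parameters, each node $j$ decodes at rate $\min_{B\ni j}R_j(B)-\epsilon/2$, if this is positive, with vanishing error averaged over the ensemble. Fano's inequality gives the stated bound for $I(Z_0^\ell;\bar Y_j^\ell|\Theta,\mathcal C)$. This is at most $I(Z_0^\ell;\bar Y_j^\ell|\Theta)$, because $\mathcal C\to(Z_0^\ell,\Theta)\to\bar Y_j^\ell$.
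\end{IEEEproof}

\emph{Preparation:} Choose a rational $a/b>r$ for which (\ref{eq:inner}) still holds. Let $D_1,\ldots,D_L$ be independent uniform $d$-bit strings, independent of everything else, and replace $V_k$ by $(V_k,D_k,\ldots,D_L)$ for $k\le L$. This leaves (\ref{eq:inner}) unchanged and ensures that $H(V_i)\ge H(V_j)+d$ for $i<j\le L$. For $k\ge1$, write $X_k=\varphi_k(E_k,V_k)$, where the finite variables $E_k$ are independent of each other and of $(X_0,V_1)$.

\emph{Inner code:} Define an auxiliary network, one use of which consists of $a$ source samples and $b$ channel uses. Its variables are
\begin{gather*}
Z_0=(S_0^a,X_0^b,V_1^b),\qquad Z_k=E_k^b,\\
\bar Y_k=(S_k^a,Y_k^b,V_k^b),\qquad \tilde Y_k=(\hat S_k^a,\hat Y_k^b,V_k^b).
\end{gather*}
The superscripts count independent copies, and the source variables are independent of the channel variables.

Let $j\in B$ and $i=\min B$. Then $V_B$ is equivalent to $V_i$. The law of $(\hat Y_B,Y_j)$ given $(E_B,V_i)$ depends only on $(X_B,V_i)$, and its law given all the auxiliary inputs depends only on $(X_{[0:N]},V_i)$. Therefore
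\begin{align*}
R_j(B)={}&bH(V_i)+a\big[I(S_0;\hat S_B,S_j)-I(S_{B^c};\hat S_{B^c}|S_0,\hat S_B,S_j)\big]\\
&+b\big[I(X_{B^c};\hat Y_B,Y_j|X_B,V_i)-I(Y_{B^c};\hat Y_{B^c}|X_{[0:N]},V_1,\hat Y_B,Y_j)\big].
\end{align*}
For $j\le L$, we claim that $R_j(B)>bH(V_j)+aH$. If $i=j$, this is (\ref{eq:inner}). If $i<j$, it holds for large $d$, since the brackets do not depend on $d$.

Apply Lemma~\ref{l:nnc} with small $\epsilon$, and set
\[
S=S_0^{a\ell},\quad A_0=(X_0^{b\ell},V_1^{b\ell},\Theta),\quad A_k=(V_k^{b\ell},\Theta),\quad O_k=(S_k^{a\ell},Y_k^{b\ell}).
\]
Each $A_{k+1}$ is a function of $A_k$, and $S$ is independent of $A_0$. The mutual information in the lemma equals $b\ell H(V_j)+I(S,A_0;O_j|A_j)$. Hence
\begin{equation}\label{eq:frame}
I(S,A_0;O_j|A_j)>H(S),\qquad j\in[1:L].
\end{equation}
If each $T_k$ knows $A_k$, the terminals can carry out these $\ell$ auxiliary uses on the actual network with the actual source samples. We call this a \emph{frame}. We now apply the sliding-window scheme of \cite{GEGP} to frames.

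\emph{Outer code generation:} A block consists of $\nu$ frames. We send source blocks $\mathbf s_1,\ldots,\mathbf s_K$ in $K+L$ transmission blocks. For $\beta\notin[1:K]$, draw a dummy block $\mathbf s_\beta$ and its side information from the source law, as part of the codebook.

Generate an independent codebook for each transmission block. First draw one sequence $\mathbf a_{L+1}$ i.i.d.\ from $p(a_{L+1})$. Then, for $i=L,\ldots,0$, superpose on each codeword of level $i+1$ one codeword $\mathbf a_i(\mathbf s|\cdots)$ for each possible source block $\mathbf s$, using $p(a_i|a_{i+1})$.

\emph{Encoding:} In block $\beta$, terminal $T_i$, $0\le i\le L$, runs the frames with its $\beta$th block of observations and with $\mathbf a_i(\mathbf s_{\beta-i}|\mathbf s_{\beta-i-1},\ldots,\mathbf s_{\beta-L})$, computed from its own estimates. The other terminals use $\mathbf a_{L+1}$.

\emph{Decoding:} After block $\beta+j-1$, terminal $T_j$ has decoded the blocks before $\mathbf s_\beta$. Let $\mathbf o_j(\beta)$ denote its observations in block $\beta$. It seeks the unique $\mathbf s$ such that $(\mathbf s,\mathbf a_0(\mathbf s|\mathbf s_{\beta-1},\ldots),\mathbf o_j(\beta))$ is typical and, for $1\le i<j$, the pair $(\mathbf a_i(\mathbf s|\mathbf s_{\beta-1},\ldots),\mathbf o_j(\beta+i))$ is typical. Each test uses the codebook of the corresponding block.

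\emph{Error analysis:} Up to the first error, the system agrees with one in which all terminals use the correct earlier blocks. In that system the frames of a block are i.i.d., so the true $\mathbf s_\beta$ passes the tests with probability tending to one.

Condition on the sequences actually used and observed. At most $2^{\nu(H(S|A_1,O_j)+\delta)}$ candidates are typical with $\mathbf a_1$ and $\mathbf o_j$ in block $\beta$, where $\delta$ can be made arbitrarily small. The $j$ codewords of a wrong candidate are conditionally independent. By the joint typicality lemma, the exponent of the union bound is, up to $O(\delta)$,
\[
H(S|A_1,O_j)-I(A_0;S,O_j|A_1)-\sum_{i=1}^{j-1}I(A_i;O_j|A_{i+1})=H(S)-I(S,A_0;O_j|A_j).
\]
This is negative by (\ref{eq:frame}), so the error vanishes as $\nu\to\infty$. The rate $aK/(b(K+L))$ exceeds $r$ for large $K$.

\section{Proof of Theorem~\ref{t:reduce}: Chaining channel codes}\label{a:reduce}

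The direct parts use backward encoding, as in \cite{DDF}, and chaining across blocks, as in \cite{HU}. Part 1 also uses the permutation argument of Ahlswede and Dueck \cite{AD}. The converses turn a source-channel code into a channel code, in the manner of \cite{Tian}.

Suppose that the relevant augmented capacity is at least $rH$, and fix $\delta>0$. Since the network is connected, we may append $\lceil\delta n\rceil$ uses of an ordinary code of positive rate. After expurgation, we have augmented codes with at least $2^{n(rH+\gamma)}$ messages, for some $\gamma>0$, and vanishing \emph{maximal} error. The messages may therefore depend on the source.

Each scheme below sends an initial message $w_0$ by an ordinary code, in $O(n)$ channel uses. It then sends $K$ source blocks, each of at least $nr$ samples, by $K+O(1)$ applications of the augmented code. Letting $n\to\infty$, then $K\to\infty$, and then $\delta\to0$ gives $r^*\ge r$.

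\subsection{Part 1}

\emph{Code generation:} We may assume that $p(s_0)>0$ for every letter. Let $\tilde s^m(w)$ be the input of $W$ for message $w$, and let $P_m$ be its type. Use source blocks of length $m'=\lceil(1+\epsilon)m\rceil$. With probability tending to one, a block contains each letter $x$ at least $mP_m(x)$ times, and its type has entropy at most $H+\epsilon$. Declare an error otherwise. Given the type of such a block, extend $\tilde s^m(w)$ to a sequence of that type by appending the surplus letters in a fixed order.

There is a family of $\lceil2^{m'(H+2\epsilon)}\rceil$ permutations such that any two sequences with the same type, of entropy at most $H+\epsilon$, are related by a member of the family. Indeed, a random family fails for a given pair with probability at most $\exp(-2^{m'\epsilon})$, and there are only exponentially many pairs.

A \emph{pointer} from $w$ to a block $\mathbf s$ consists of the type of $\mathbf s$ and a member of the family that maps the extension of $\tilde s^m(w)$ to $\mathbf s$. For small $\epsilon$ and large $n$, there are fewer pointers than messages. We identify each pointer with a message.

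\emph{Encoding:} Fix $w_K$. For $\beta=K,\ldots,1$, let $w_{\beta-1}$ be a pointer from $w_\beta$ to $\mathbf s_\beta$. Send $w_0,\ldots,w_K$ in this order.

\emph{Decoding:} Knowing $w_{\beta-1}$, each destination applies the inverse permutation to its $\beta$th block of side information and keeps the first $m$ letters. Given all the source blocks, these sequences have exactly the joint law of the outputs of $W$ for the input $\tilde s^m(w_\beta)$. The relays are uninformed and need no pointer. The terminals can thus run the augmented code, and the destinations decode $w_\beta$. The pair $(w_{\beta-1},w_\beta)$ determines $\mathbf s_\beta$.

\emph{Converse:} Let $r>0$ be achievable, and add idle channel uses so that $m/n\to r$. There are types $P_m\to p(s_0)$ conditional on which the error vanishes. Take the type class as the message set, send the message itself through $W$, and run the source-channel code. This gives $C_W(r)\ge rH$.

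\subsection{Part 2}

\emph{Source code generation:} Put
\[
m=\lceil(1+\epsilon)nr\rceil,\quad \ell_t=\lceil m(I(U_t;S_0|U^{t-1})+\epsilon)\rceil,\quad \kappa_{t,k}=\lfloor nr\lambda^U_{t,k}\rfloor\le\ell_t.
\]
For each choice of codewords in the earlier layers, draw $2^{\ell_t}$ codewords from $p(u_t|u^{t-1})$. Label them by a uniformly random bijection with $\{0,1\}^{\ell_t}$. The encoder selects jointly typical codewords layer by layer, without regard to the labels. With high probability it succeeds, the last codeword is $S_0^m$, and the selected codewords are jointly typical with every $S_k^m$.

With high probability, $T_k$ can find the first $\kappa_{t,k}$ bits of label $t$ from the other bits of that label, the earlier labels and $S_k^m$. To see this, assume $\lambda^U_{t,k}>0$, since otherwise there is nothing to find. Given the earlier codewords, the codebook of layer $t$ is independent of $S_k^m$. The expected number of its words that are typical with these sequences is at most $2^{\ell_t-m(\lambda^U_{t,k}-\eta)}$, with $\eta$ arbitrarily small. A wrong word matches the known bits with probability at most $2^{\kappa_{t,k}-\ell_t}$. The product vanishes because $\kappa_{t,k}\le m\lambda^U_{t,k}/(1+\epsilon)$.

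\emph{Encoding:} Let $e(\beta)$ be the concatenated labels of source block $\beta$, and put $e(\beta)=0$ for $\beta\notin[1:K]$. For small $\epsilon$ and large $n$, we have $\sum_t\ell_t\le n(rH+\gamma)$. We may therefore take the messages to be strings of length $\sum_t\ell_t$. Let $z(w)$ be the concatenation of the link strings for message $w$, with string $t$ cut or padded to length $\ell_t$.

Divide each field $t$ at the positions $\kappa_{t,k}$. Number the resulting segments $1,\ldots,\bar g$, field by field and from right to left within each field. Say that $T_k$ \emph{owns} the segments in the first $\kappa_{t,k}$ positions of each field $t$. Then $T_k$ can compute each segment of $e(\beta)$ that it owns from the lower-numbered segments and its side information. Moreover, the segments of $z(w)$ that it owns are exactly the bits that the added links would deliver to it. The relays own no segments.

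Let $d_\beta$ be the string whose $g$th segment is the $g$th segment of $e(\beta-g+1)$. Set $w_{K+\bar g-1}=0$, and define backwards
\[
w_{\beta-1}=z(w_\beta)\oplus d_\beta,\qquad\beta=K+\bar g-1,\ldots,1.
\]
Send the messages in increasing order.

\emph{Decoding:} A destination that knows $w_0,\ldots,w_{\beta-1}$ knows $d_1,\ldots,d_{\beta-1}$. For every $g$, it thus knows segments $1,\ldots,g-1$ of $e(\beta-g+1)$. It computes the segments of $d_\beta$ that it owns, and hence those of $z(w_\beta)=w_{\beta-1}\oplus d_\beta$. The augmented code can now be run without the added links, and $w_\beta$ is decoded. At the end, all the labels are known.

\subsection{Part 3}

Number the terminals so that $S_0\to S_k\to S_{[k+1:N]}$. For $k\in[0:N]$, let $\rho_k=I(S_0;S_k|S_{[k+1:N]})$. Then $\sum_{i\ge k}\rho_i=I(S_0;S_k)$, which equals $H$ for $k=0$.

Take reliable source-channel codes with $m/n\to r$. Let the message be $(w_0,\ldots,w_N)$, where $w_k$ has $\lfloor nr(1-\epsilon)\rho_k\rfloor$ bits. For $k=N,\ldots,0$, draw superposition codewords $s_k^m(w_k|w_{k+1},\ldots,w_N)$ from $p(s_k|s_{[k+1:N]})$. Use $(w_N,\ldots,w_1)$ as the link string. The prefix given to $T_k$ contains $w_N,\ldots,w_k$, so $T_k$ can compute its codeword.

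Averaged over the codebook, the selected codewords have exactly the law of the source and side information. Running the source-channel code on them delivers $s_0^m$ to each destination. By the packing lemma, the destination then recovers $w_N,\ldots,w_0$ successively from $s_0^m$. Hence $C(r\lambda^U)\ge r(1-\epsilon)H$ for every $\epsilon>0$.

\section{Proof of Theorem~\ref{t:ring}: The ring threshold}\label{a:ring}

We consider a more general ring, which is also needed in Appendix~\ref{a:iff}. Let $\mathcal A$ be a set of at least two terminals, which need not be destinations. Place them on a directed ring of $c$-bit links, with a new uninformed destination after each one. Join $T_0$ to one member of $\mathcal A$ by a $c_0$-bit link, and to each terminal outside the ring by a $c$-bit link. Every cut other than the ring itself has capacity at least $c$. The cut-set bound is therefore
\begin{equation}\label{eq:ringcut}
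\min\{c/H,\ c_0/H(S_0|S_{\mathcal A})\}.
\end{equation}
For the ring of Theorem~\ref{t:ring}, the same observation and (\ref{eq:layer}) give $r^*\ge\min\{c/H,c_0/(H-\Phi)\}$. This proves sufficiency. Necessity follows from the next two lemmas.

\begin{lem}\label{l:ring}
Suppose that the ring on $\mathcal A$ has $r^*=c/H$. Along a sequence $m\to\infty$, there are tuples $M=(M_0,\ldots,M_\sigma)$ of finite random variables and indices $k_t\in\mathcal A$ such that $M\to S_0^m\to S_{\mathcal A}^m$ and
\begin{equation}\label{eq:sum}
\sum_{t=1}^\sigma I(M_t;S_{k_t}^m|M_{<t})\ge mH(1-c_0/c)-o(m),
\end{equation}
where $M_{<t}=(M_0,\ldots,M_{t-1})$.
\end{lem}

\begin{IEEEproof}
Take codes with vanishing error and $nc\le mH+o(m)$. Let $M_0$ be the whole sequence sent from $T_0$ into the ring. Let $M_1,\ldots,M_\sigma$ be the symbols sent by the members of $\mathcal A$, in time order, and let $k_t$ be the sender of $M_t$. Then $M_t$ is a function of $(M_{<t},S_{k_t}^m)$.

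Each new destination decodes $S_0^m$ from $nc$ received bits. By Fano's inequality, these bits have conditional entropy at most $nc-mH+o(m)=o(m)$ given $S_0^m$. Thus $H(M|S_0^m)=o(m)$. Also $H(M)\ge mH-o(m)$ and $H(M_0)\le nc_0$, so
\begin{equation}\label{eq:ent}
\sum_{t\ge1}H(M_t|M_{<t})\ge mH(1-c_0/c)-o(m).
\end{equation}

Marton's inequality \cite{Marton} states that a law $P$ and a product law $Q$ on $m$ coordinates can be coupled with expected Hamming distance at most $\sqrt{mD(P\|Q)}$. For each value of $(S_0^m,M)$, apply it to the conditional law of $S_{\mathcal A}^m$ and its product law given $S_0^m$ alone. We obtain $\tilde S_{\mathcal A}^m$ such that $(S_0^m,\tilde S_{\mathcal A}^m)$ has the source law and $M\to S_0^m\to\tilde S_{\mathcal A}^m$. By Jensen's inequality, its expected distance from $S_{\mathcal A}^m$ is at most
\[
\sqrt{mI(M;S_{\mathcal A}^m|S_0^m)}=o(m).
\]
Fano's inequality, applied to each letter, gives $H(S_k^m|\tilde S_k^m)=o(m)$. For each $k\in\mathcal A$, therefore,
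\[
\sum_{t:k_t=k}H(M_t|M_{<t},\tilde S_k^m)=\sum_{t:k_t=k}I(M_t;S_k^m|M_{<t},\tilde S_k^m)\le H(S_k^m|\tilde S_k^m)=o(m).
\]
Subtract these sums from (\ref{eq:ent}), and rename $\tilde S$ as $S$.
\end{IEEEproof}

\begin{lem}\label{l:single}
If $\mathcal A=\{1,2\}$ and $M\to S_0^m\to S_{\mathcal A}^m$, then the sum in (\ref{eq:sum}) is at most $m\Phi$.
\end{lem}

\begin{IEEEproof}
Let $Q_i=(S_{1,1},\ldots,S_{1,i-1},S_{2,i+1},\ldots,S_{2,m})$. For any random variable $Z$, telescoping gives the Csisz\'ar sum identity \cite{EGK} in the form
\[
H(S_2^m|Z)-H(S_1^m|Z)=\sum_i\big[H(S_{2,i}|Z,Q_i)-H(S_{1,i}|Z,Q_i)\big].
\]
Taking $Z=M_{<t}$ and $Z=M_{<t+1}$ and subtracting, we get
\begin{align*}
\Delta_t&:=I(M_t;S_2^m|M_{<t})-I(M_t;S_1^m|M_{<t})\\
&=\sum_i\big[I(M_t;S_{2,i}|M_{<t},Q_i)-I(M_t;S_{1,i}|M_{<t},Q_i)\big].
\end{align*}
The sum in (\ref{eq:sum}) is at most $I(M;S_1^m)+\sum_{t:k_t=2}\Delta_t$. Since $S_1^m$ is i.i.d., $I(M;S_1^m)\le\sum_iI(M,Q_i;S_{1,i})$. By the chain rule, the sum is thus at most
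\[
\sum_i\Big[I(M_0,Q_i;S_{1,i})+\sum_{t\ge1}I(M_t;S_{k_t,i}|M_{<t},Q_i)\Big].
\]
For each $i$, the tuple $((M_0,Q_i),M_1,\ldots,M_\sigma,S_{0,i})$ is a layering of $S_{0,i}$. Each bracket is therefore at most $\Phi$.
\end{IEEEproof}

\emph{The binary formula:} We characterize $\Phi$ by concavity, as is done for interactive source coding in \cite{MI}. Keep $W$ fixed, and write $\Phi(\alpha)$ and $I_k(\alpha)=I(S_0;S_k)$ as functions of the prior. Let $\psi(\alpha)$ be the integral in (\ref{eq:green}). Since $J_k(q)\le\log e/[q(1-q)]$, the function $\psi$ is continuous on $[0,1]$ and vanishes at both ends. Differentiation gives $I_k''=-J_k$ and $\psi''=-\max\{J_1,J_2\}$, so $\psi-I_k$ is concave.

For a layering, the posteriors $\pi_t=\Pr\{S_0=1|U^t\}$ form a martingale that starts at $\alpha$ and ends in $\{0,1\}$. By Jensen's inequality,
\[
I(U_t;S_k|U^{t-1})=\mathbb EI_k(\pi_{t-1})-\mathbb EI_k(\pi_t)\le\mathbb E\psi(\pi_{t-1})-\mathbb E\psi(\pi_t).
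\]
Maximizing over $k$ and summing over $t$ gives $\Phi\le\psi$.

Conversely, take any first layer $U_1$. For each of its values $u$ in turn, append a nearly optimal layering for the corresponding posterior, with its layers held constant on $\{U_1\ne u\}$. End with $S_0$. This gives
\[
\Phi(\alpha)\ge I_k(\alpha)-\mathbb EI_k(\pi_1)+\mathbb E\Phi(\pi_1),
\]
so $\Phi-I_k$ is concave for $k=1,2$. As a measure on $(0,1)$, $-\Phi''$ therefore dominates both $J_1$ and $J_2$, and hence their maximum. Thus $\Phi-\psi$ is concave. It tends to zero at both ends because $0\le\Phi\le H(S_0)$, and so $\Phi\ge\psi$.

\section{Proof of Theorem~\ref{t:iff}: Universal tightness}\label{a:iff}

\emph{Sufficiency:} In parts 1 and 2, number the destinations by increasing $H(S_0|S_k)$. If a cut contains a relay that knows $S_0$, both sides of (\ref{eq:compat}) are zero. Otherwise both equal $H(S_0|S_j)$, by degradedness. Theorem~\ref{t:linear} applies. In part 3, take layerings with $\Phi_U(\{1,2\})\to I(S_0;S_1,S_2)$. Then $H-\Phi_U(B)\to H(S_0|S_B)$ for every cut, and (\ref{eq:layer}) gives (\ref{eq:cap}).

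For necessity, assume that the cut-set bound is universally tight.

\emph{Pairs of terminals:} Given $\mathcal A$ and $\epsilon>0$, choose positive integers $c_0,c$ with
\[
H(S_0|S_{\mathcal A})\le Hc_0/c\le H(S_0|S_{\mathcal A})+\epsilon.
\]
By (\ref{eq:ringcut}), the ring on $\mathcal A$ has $r^*=c/H$. Lemma~\ref{l:ring} gives
\begin{equation}\label{eq:tight}
\sum_{t\ge1}I(M_t;S_{k_t}^m|M_{<t})\ge m\big(I(S_0;S_{\mathcal A})-\epsilon\big)-o(m).
\end{equation}
For $\mathcal A=\{i,j\}$, Lemma~\ref{l:single} shows that the value of $\Phi$ for this pair is $I(S_0;S_i,S_j)$. This proves part 3.

Suppose that $S_0$ is binary, and define $J_{ij}$ as in Theorem~\ref{t:ring} for the observation $(S_i,S_j)$. Since the mutual information has second derivative $-J_{ij}$ in the prior and vanishes at both ends,
\[
I(S_0;S_i,S_j)=\int_0^1(\min\{\alpha,q\}-\alpha q)J_{ij}(q)\,dq.
\]
The Cauchy--Schwarz inequality gives $J_{ij}\ge\max\{J_i,J_j\}$. Comparison with (\ref{eq:green}) forces equality on $(0,1)$. Hence $(J_{ij}-J_i)(J_{ij}-J_j)=0$. Both factors are rational functions, so one of them vanishes identically. It follows that
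\begin{equation}\label{eq:pair}
S_0\to S_i\to S_j\quad\text{or}\quad S_0\to S_j\to S_i.
\end{equation}

In part 2, write $x\sim_ix'$ if $p(s_j|s_i,x)=p(s_j|s_i,x')$ for all $s_i,s_j$, and define $\sim_j$ symmetrically. By positivity, these are well-defined equivalence relations on the source alphabet. Applying (\ref{eq:pair}) to sources supported on two letters shows that any two letters are related by $\sim_i$ or $\sim_j$. Suppose that $x\not\sim_ix'$. Then $x\sim_jx'$. Every other letter fails to be $\sim_i$-related to one of $x,x'$, and so is $\sim_j$-related to both. Thus one of the two relations has a single class, and (\ref{eq:pair}) holds for every source distribution.

\emph{Larger sets:} Let $i\in\mathcal A$ minimize $H(S_0|S_i)$. By (\ref{eq:pair}), $H(S_0|S_i,S_k)=H(S_0|S_i)$ for all $k\in\mathcal A$. Hence $M\to S_i^m\to S_k^m$ in (\ref{eq:tight}). By data processing, the left side of (\ref{eq:tight}) is at most $I(M;S_i^m)\le mI(S_0;S_i)$. Letting $m\to\infty$ and $\epsilon\to0$ gives $H(S_0|S_{\mathcal A})=H(S_0|S_i)$. The side information is therefore degraded.

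\emph{Dedicated relays:} Suppose that a relay $T_k$ has $0<h<H$, where $h=H(S_0|S_k)$. Give it no incoming link, and a $c$-bit link to a new uninformed destination that also receives $c_0$ bits from $T_0$. Give every other terminal a private link of $c_0+c$ bits from $T_0$. The cut-set bound is $\min\{c_0/h,(c_0+c)/H\}$. Letting $c_0/(c_0+c)\to h/H$ shows that the rates $(h,H-h)$ per source sample lie in the closed rate region of the one-helper problem.

By the theorem of Wyner \cite{Wyner} and Ahlswede and K\"orner \cite{AK}, this region consists of the pairs with $R_0\ge H(S_0|U)$ and $R_k\ge I(U;S_k)$ for some $U\to S_k\to S_0$. So there is such a $U$ with $I(U;S_k)\le H-h\le I(U;S_0)$. This forces $I(U;S_k|S_0)=0$.

Some value $s$ of $S_k$ has positive probability under every source letter. In part 1 this follows from $h>0$, and in part 2 it is assumed. Then $p(u|x)=p(u|x,s)=p(u|s)$ for every source letter $x$. Thus $I(U;S_0)=0$, which contradicts $h<H$. Hence $I(S_0;S_k)\in\{0,H\}$. In part 2, positivity excludes the value $H$.

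\end{document}
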